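\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=0.7in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Fix}{Fix}

\title{The Number of Feasible Permutations in\\ Rank-Modulation Codes for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rank modulation for DNA storage, information is carried by the order of the frequencies of the $N=q^\ell$ substrings of length~$\ell$ of a string over $q$ letters. Only some orders are feasible. Known codes have rate tending to $1-1/q$ as $\ell$ grows, while the known upper bound allows rate~$1$.

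In this paper the number of feasible permutations is shown to be $\frac{N!}{n!}\Lambda_q^{\,n}\exp(-O(q^{\ell-2}+\ln^2q))$ for all $q\ge3$ and $\ell\ge2$, where $n=q^{\ell-1}$ and $\Lambda_q=\ln q+\ln\ln q+1+o(1)$ is explicit. The error term $q^{\ell-2}$ is optimal up to a factor of $\ln^4q$. In particular, the optimal rate tends to exactly $1-1/q$. Further, this rate is attained by strings of the optimal length $O(N^2)$, whereas for $\ell\ge3$ the worst feasible permutation requires length $q^{\Theta(n)}$.
\end{abstract}

\section{Introduction}\label{section:introduction}
When a DNA molecule is read by shotgun sequencing, one obtains an estimate of its \emph{profile vector}, which records how often each substring of length~$\ell$ occurs. Kiah, Puleo, and Milenkovic~\cite{KPM} proposed to store data in the ranking of the entries of this vector, since a ranking survives small errors in the counts. However, profile vectors obey linear constraints, so that only some rankings, called \emph{feasible permutations}, can be stored. Their number $\cF_{q,\ell}$ is the size of the largest possible code over an alphabet of size~$q$, and $R_{q,\ell}\triangleq\ln\cF_{q,\ell}/\ln(q^\ell!)$ is its rate.

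The study of $\cF_{q,\ell}$ was initiated by Raviv, Schwartz, and Yaakobi, who proved~\cite[Thm.~1]{RSY} that for $q,\ell\ge3$,
\begin{equation}\label{equation:RSY}
\cF_{q,\ell}\le q^\ell!\cdot\Big(\frac{q-1}{q+1}\Big)^{\frac14(q^{\ell-1}-q^{\ell-3})}.
\end{equation}
For a fixed~$q$, the rate of this bound tends to~$1$ with~$\ell$, and that of their codes tends to~$0$. Later, Beeri and Schwartz~\cite{BS} constructed systematic codes of size $(q^\ell-q^{\ell-1}+1)!$, whose rate tends to $1-1/q$. They proved that these are optimal among systematic codes, and also found larger non-systematic ones. To the best of our knowledge, no upper bound on the limiting rate other than~$1$ has appeared.

In this paper $\cF_{q,\ell}$ is determined up to a small error in the exponent. Let
\begin{equation}\label{equation:M}
N\triangleq q^\ell,\qquad n\triangleq q^{\ell-1},\qquad
\Lambda_q\triangleq\min_{0<z<1}z^{-q}\ln\frac1{1-z},\qquad
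M_{q,\ell}\triangleq\frac{N!}{n!}\Lambda_q^{\,n}.
\end{equation}
Our main result (Theorems~\ref{theorem:upper} and~\ref{theorem:lower}) is that for some absolute constants $c,C>0$, and for all $q\ge3$ and $\ell\ge2$,
\begin{equation}\label{equation:main}
\exp\big(-C(q^{\ell-2}+\ln^2q)\big)\;\le\;\frac{\cF_{q,\ell}}{M_{q,\ell}}\;\le\;\min\Big\{2,\;n^3\exp\Big(-\frac{c\,q^{\ell-2}}{\ln^4q}\Big)\Big\}.
\end{equation}
Thus the fraction of feasible permutations is $(\Theta(\ln q))^n/n!$, where~\eqref{equation:RSY} bounds it only by $\exp(-\Theta(n/q))$. It follows that $R_{q,\ell}\to1-1/q$ as $\ell\to\infty$, so the codes of~\cite{BS} have the optimal limiting rate among all codes. For large~$q$, the lower bound exceeds $(N-n+1)!$ by a factor of $(\Theta(q\ln q))^n$.

Our starting point is a classical problem, that of counting the orders of the coordinates of the vectors in a linear subspace. For a subspace in general position the answer is a sum of Stirling numbers (Cover~\cite{Cover}, Good and Tideman~\cite{GT}), and this sum is an upper bound for any subspace; see~\cite{Stanley,KVZ,PP}. The bound $2M_{q,\ell}$ in~\eqref{equation:main} is an application of this known fact, which we reprove in the form that we need. The space of profile vectors, however, is defined by sparse equations and is far from general position. The other two bounds in~\eqref{equation:main} measure how much this costs. The lower bound rests on a first-moment calculation over the binary field, of the kind used by Gallager~\cite{Gallager} for sparse parity-check codes.

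A second question raised in~\cite{RSY} is the length of the strings that realize feasible permutations. The codes of~\cite{BS} use length $O(N^5)$ for $\ell\ge3$, and $\binom N2$ is a trivial lower bound. We show that length $48N^2$ suffices for the optimal limiting rate, and that some feasible permutations require exponential length.

Section~\ref{section:preliminaries} contains the notation and an exact expression for $\cF_{q,\ell}$. The upper and lower bounds are proved in Sections~\ref{section:upper} and~\ref{section:lower}, and string lengths are treated in Section~\ref{section:length}. Remaining questions are listed in Section~\ref{section:discussion}, and two calculations are deferred to the appendix.

\section{Preliminaries}\label{section:preliminaries}
Throughout, $\Sigma$ is an alphabet of size $q\ge3$, the window length is $\ell\ge2$, and all implied constants are absolute. The DeBruijn graph $G_q^{\ell-1}$ has the node set $V\triangleq\Sigma^{\ell-1}$ and the edge set $E\triangleq\Sigma^\ell$, where an edge leads from its $(\ell-1)$-prefix to its $(\ell-1)$-suffix. The profile vector of a closed (circular) string assigns to each $e\in E$ its number of occurrences. A \emph{permutation} of a finite set is a linear order on it. A real vector \emph{satisfies} a permutation if its entries are distinct and increase in that order, and a permutation of~$E$ is \emph{feasible} if some profile vector satisfies it.

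For $x\in\bR^E$ let $(\partial x)(v)\triangleq\sum_{a\in\Sigma}x(av)-\sum_{a\in\Sigma}x(va)$, and let $L\triangleq\ker\partial$ be the space of \emph{circulations}. The graph is connected, so the image of~$\partial$ is the space $\bR^V_0$ of vectors with zero sum, and $\dim L=N-n+1$. Every profile vector lies in~$L$. Conversely, by Euler's theorem, every positive integer vector in~$L$ is the profile vector of a string, whose length is the sum of the entries. Since $L$ contains the all-ones vector~$\one$ and its rational points are dense, a permutation is feasible if and only if some vector of~$L$ satisfies it (see~\cite[Sec.~IV]{RSY}).

The edges are partitioned into $n/q$ \emph{tables} $\{awb\mid a,b\in\Sigma\}$, one for each $w\in\Sigma^{\ell-2}$. A \emph{square} is a set $\{awb,\,a'wb',\,awb',\,a'wb\}$ with $a\ne a'$ and $b\ne b'$. Assigning the values $1,1,-1,-1$ to these edges, and zero to all others, gives a circulation.

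We shall also consider bijections $\rho:E\to E$, which are not called permutations in order to avoid confusion. Let $\cyc(\rho)$ be the number of cycles of~$\rho$ and let $\Fix(\rho)$ be its set of fixed points. The Stirling number $c(N,k)$ counts the bijections with $k$ cycles. With $h(z)\triangleq-\ln(1-z)$, it equals $N!$ times the coefficient of $z^N$ in $h(z)^k/k!$.

Differentiation shows that the minimum in~\eqref{equation:M} is attained at the point $z_q$ for which $u\triangleq h(z_q)$ solves $(e^u-1)/u=q$. Hence,
\begin{equation}\label{equation:u}
z_q=\frac{qu}{1+qu},\qquad \Lambda_q=u\Big(1+\frac1{qu}\Big)^q,\qquad 1<u\le\frac{q+1}2,
\end{equation}
where the last bound holds since $(e^y-1)/y\ge2y-1$ for $y\ge2$. As $q\to\infty$ we have $u=\ln q+\ln\ln q+o(1)$ and $\Lambda_q=u+1+o(1)$.

For a subspace $W\subseteq\bR^A$, let $F(W)$ be the number of permutations of~$A$ that are satisfied by vectors of~$W$, so that $\cF_{q,\ell}=F(L)$. Call $W$ \emph{separating} if no two coordinates agree on all of~$W$. If $W$ is not separating then $F(W)=0$. The next lemma is the recursion behind the count in~\cite{Cover}, stated without assuming general position.

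\begin{lemma}\label{lemma:recursion}
Let $W\subseteq\bR^A$ be separating, where $|A|\ge2$, and let $e\in A$. For $f\in A$, let $W^{f}$ be the restriction of $\{x\in W\mid x(e)=x(f)\}$ to $A\setminus\{e\}$. Then $F(W)=\sum_{f\in A}F(W^f)$.
\end{lemma}
\begin{IEEEproof}
Fix a permutation $\pi$ of $A\setminus\{e\}$ that is counted by $F(W^e)$. The vectors of~$W$ whose restriction satisfies~$\pi$ form a nonempty open convex subset $K$ of~$W$. For $f\ne e$, the equation $x(e)=x(f)$ defines a hyperplane of~$W$, and no two of these hyperplanes intersect within~$K$. If $t$ of them meet~$K$, they cut it into $t+1$ pieces, one for each extension of~$\pi$ that is counted by $F(W)$. The hyperplane of~$f$ meets~$K$ if and only if $\pi$ is counted by $F(W^f)$, and summing over~$\pi$ proves the claim.
\end{IEEEproof}

Fix any enumeration $e_1,\ldots,e_N$ of~$E$. For a bijection~$\rho$, define $\tau(j)\le j$ by letting $e_{\tau(j)}$ be the first of $\rho(e_j),\rho^2(e_j),\ldots$ whose index is at most~$j$. This is the standard one-to-one correspondence between bijections and sequences with $1\le\tau(j)\le j$. To recover~$\rho$, insert $e_1,e_2,\ldots$ in turn, where $e_j$ opens a new cycle if $\tau(j)=j$ and is placed just before $e_{\tau(j)}$ otherwise. Let
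\[
L_j\triangleq\{x\in L\mid x(e_i)=x(e_{\tau(i)})\text{ for all }i>j\},
\]
and let $W_j$ be the restriction of $L_j$ to $\{e_1,\ldots,e_j\}$. Both depend only on $\tau(j+1),\ldots,\tau(N)$. Notice that $L_1$ is the space $L(\rho)$ of circulations that are constant on each cycle of~$\rho$.

\begin{lemma}\label{lemma:exact}
For $1\le s\le N$ we have $\cF_{q,\ell}=\sum F(W_s)$, where the sum is over all $(\tau(s+1),\ldots,\tau(N))$ for which $W_{s+1},\ldots,W_N$ are separating. In particular, $\cF_{q,\ell}$ is the number of bijections for which $W_2,\ldots,W_N$ are separating.
\end{lemma}
\begin{IEEEproof}
We have $W_N=L$. If $W_j$ is not separating, it contributes zero. Otherwise, apply Lemma~\ref{lemma:recursion} to it with $e=e_j$. The $j$ resulting spaces are the spaces $W_{j-1}$ that correspond to the $j$ values of $\tau(j)$. The first claim follows by downward induction on~$s$, and the second holds since $F(W_1)=1$.
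\end{IEEEproof}

\section{Upper Bound}\label{section:upper}
Call a bijection \emph{admissible} if $W_2,\ldots,W_N$ are separating. We show that such a bijection has many cycles, and that it needs an additional one for each table in which it fixes a square. For $T\subseteq E$, let $Y(T)$ be the number of tables that have a square contained in~$T$.

\begin{lemma}\label{lemma:cycles}
If $\rho$ is admissible then $\cyc(\rho)\ge n-1+\max\{1,Y(\Fix(\rho))\}$.
\end{lemma}
\begin{IEEEproof}
There are $N-\cyc(\rho)$ indices $j$ with $\tau(j)<j$. For each of them $\dim L_{j-1}=\dim L_j-1$, since $W_j$ is separating. Hence $\dim L(\rho)=\cyc(\rho)-n+1$. On the other hand, $L(\rho)$ contains~$\one$, and it contains the circulation of every square of fixed points. Circulations of squares from distinct tables are linearly independent.
\end{IEEEproof}

\begin{lemma}\label{lemma:square}
If each edge of a table is chosen independently with probability $0<p\le1/q$, then the chosen set contains a square with probability at least $\frac1{10}\binom q2^2p^4$.
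\end{lemma}
\begin{IEEEproof}
The number $X$ of chosen squares has mean $\mu=\binom q2^2p^4\le1$. A square shares exactly one edge with at most $4q^2$ squares, and exactly two edges with at most $4q$ squares. Therefore $\bE X^2\le\mu(1+\mu+4q^2p^3+4qp^2)\le10\mu$, and $\Pr[X>0]\ge\mu^2/\bE X^2\ge\mu/10$.
\end{IEEEproof}

\begin{theorem}\label{theorem:upper}
There is an absolute constant $c>0$ such that for all $q\ge3$ and $\ell\ge2$,
\[
\cF_{q,\ell}\le M_{q,\ell}\cdot\min\big\{2,\;n^3\exp(-c\,q^{\ell-2}/\ln^4q)\big\}.
\]
\end{theorem}
\begin{IEEEproof}
Write $z=z_q$. A coefficient of a power series with nonnegative coefficients is bounded by evaluating the series. Hence, by Lemmas~\ref{lemma:exact} and~\ref{lemma:cycles}, and since $u\le(n+1)/2$,
\[
\cF_{q,\ell}\le\sum_{k\ge n}c(N,k)\le N!\,z^{-N}\sum_{k\ge n}\frac{u^k}{k!}\le2\,N!\,z^{-N}\frac{u^n}{n!}=2M_{q,\ell}.
\]
For the second bound let $\theta\triangleq n/u$, so that $3/2\le\theta\le n$ by~\eqref{equation:u}. The same two lemmas give
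\[
\cF_{q,\ell}\le\theta^{1-n}\sum_\rho\theta^{\cyc(\rho)-Y(\Fix(\rho))}.
\]
The sum of $\theta^{\cyc}$ over the bijections of $m$ points with no fixed point is $m!$ times the coefficient of $y^m$ in $e^{\theta(h(y)-y)}$, so it is at most $m!\,z^{-m}e^{n-\theta z}$. Grouping the bijections by their number $t$ of fixed points yields
\begin{equation}\label{equation:poisson}
\cF_{q,\ell}\le\theta^{1-n}N!\,z^{-N}e^n\sum_{t=0}^Ne^{-\theta z}\frac{(\theta z)^t}{t!}\,\bE\,\theta^{-Y(T_t)},
\end{equation}
where $T_t$ is a uniformly random $t$-subset of~$E$.

Since $Y$ is monotone, replacing $T_t$ by the set obtained in $t$ draws with replacement does not decrease the expectation. The sum may then be extended to all $t\ge0$, which makes the number of draws Poisson with mean $\theta z$. Each edge is now drawn independently with probability
\[
p=1-e^{-\theta z/N}=1-e^{-1/(1+qu)},
\]
so $p\le1/q$ and $p=\Omega(1/(q\ln q))$. By Lemma~\ref{lemma:square}, each table independently contains a drawn square with some probability $\eta=\Omega(\ln^{-4}q)$. Thus the sum in~\eqref{equation:poisson} is at most $(1-\eta(1-1/\theta))^{n/q}\le\exp(-\eta n/(3q))$. The factor preceding it equals $\theta N!(e\Lambda_q/n)^n$, which is at most $n^3M_{q,\ell}$ because $n!\le e\sqrt n(n/e)^n$.
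\end{IEEEproof}

\begin{example}
For the DNA alphabet we have $\Lambda_4<3.51$. With $\ell=4$, the bound~\eqref{equation:RSY} on the fraction of feasible permutations is about $4.7\cdot10^{-4}$, whereas Theorem~\ref{theorem:upper} gives $2\Lambda_4^{64}/64!<10^{-53}$.
\end{example}

\section{Lower Bound}\label{section:lower}
Verifying that a bijection with exactly $n$ cycles is admissible appears to be hard. We therefore allow a few more cycles, which makes a parity condition sufficient, and then recover most of the resulting loss.

\subsection{Robust bijections}
For a non-constant $\phi\in\{\pm1\}^V$, the \emph{cut} $X_\phi$ is the set of edges whose two ends receive different signs.

\begin{definition}
A bijection of~$E$ is \emph{robust} if for every cut $X_\phi$, at least three of its cycles contain an odd number of edges of~$X_\phi$.
\end{definition}

\begin{lemma}\label{lemma:robust}
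Let $s\ge1$. If there are $B$ robust bijections with $n-1+s$ cycles, then $\cF_{q,\ell}\ge B\cdot s!/\binom Ns$.
\end{lemma}
\begin{IEEEproof}
Let $\rho$ be such a bijection, and consider the integer matrix whose columns are $\partial\one_D$, where $D$ ranges over the cycles of~$\rho$ and $\one_D$ is the indicator vector. The sum of the entries of $\partial\one_D$ over $\phi^{-1}(-1)$ has the parity of $|D\cap X_\phi|$. Hence, even after any two columns are deleted, no nonempty proper subset of the rows sums to zero modulo~$2$. The rank is then $n-1$ modulo~$2$, and therefore also over~$\bR$. In other words,
\begin{equation}\label{equation:span}
\text{the vectors $\partial\one_D$ span $\bR^V_0$, even if two cycles are omitted.}
\end{equation}
In particular $\dim L(\rho)=s$, so there is an $s$-subset $S\subseteq E$ such that $L(\rho)$ restricts onto $\bR^S$. Some set $S$ serves in this role for at least $B/\binom Ns$ of the bijections. Fix it, and enumerate $E$ so that $S=\{e_1,\ldots,e_s\}$.

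Let $\rho$ be one of these bijections. The edges of~$S$ lie in distinct cycles, so $\tau(j)=j$ for $j\le s$, and $\rho$ is determined by $(\tau(s+1),\ldots,\tau(N))$. Also $W_s=\bR^S$, so $F(W_s)=s!$. By Lemma~\ref{lemma:exact}, it remains to show that $W_j$ is separating for every $j>s$.

Take distinct $e,f\in\{e_1,\ldots,e_j\}$. Join $e_i$ to $e_{\tau(i)}$ for every $i>j$. Each connected component lies within a cycle of~$\rho$ and contains at most one of $e_1,\ldots,e_j$. Let $P$ be the component of~$e$. By~\eqref{equation:span} there is a circulation $x=\one_P+\sum_D\alpha_D\one_D$, where the sum is over the cycles that contain neither $e$ nor~$f$. It is constant on components, so $x\in L_j$, and it has $x(e)=1$ and $x(f)=0$.
\end{IEEEproof}

\subsection{A random bijection is robust}
In this subsection $q$ exceeds a sufficiently large absolute constant~$q_0$, and $\ell\ge2$ is arbitrary. Let
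\[
\lambda\triangleq\ln q,\qquad\delta\triangleq\frac1{2000},\qquad\gamma\triangleq\frac1{\delta q\lambda},\qquad s\triangleq\lceil7\log_2N+3\gamma n\rceil+1,\qquad k\triangleq n-1+s,
\]
and note that $n\le k\le2n$. Define $\theta>0$ by $\sum_{j=0}^{N-1}\theta/(\theta+j)=k$, and let $\zeta\triangleq N/(N+\theta)$. The sum increases with~$\theta$, and lies between $\theta\ln(1+N/\theta)$ and $1+\theta\ln(1+N/\theta)$. Hence,
\begin{equation}\label{equation:theta}
1\le\frac n{2\lambda}\le\theta\le n,\qquad h(\zeta)=\ln(1+N/\theta)\ge\lambda.
\end{equation}
Finally, let $\theta^{\overline m}\triangleq\theta(\theta+1)\cdots(\theta+m-1)$ and $g(m)\triangleq m\ln(1+\theta/m)+\theta\ln(1+m/\theta)$. The following estimates are proved in the appendix.

\begin{lemma}\label{lemma:estimates}
(a) If $1\le m\le N$ then $\theta^{\overline m}/m!\ge N^{-2}e^{g(m)}$. (b) If $q\le m\le\delta N$ and $t=m/q$, then $g(m)\ge34\,t\ln(en/t)$.
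\end{lemma}

The Ewens distribution~\cite{Ewens} gives a bijection $\rho$ the probability $\theta^{\cyc(\rho)}/\theta^{\overline N}$. Under it the values $\tau(j)$ are independent, and $\tau(j)=j$ with probability $\theta/(\theta+j-1)$. Thus $\cyc(\rho)$ is a sum of independent Bernoulli variables with mean~$k$. By a theorem of Darroch~\cite{Darroch}, if the mean of such a sum is an integer then it is a most likely value. So $\Pr[\cyc(\rho)=k]\ge1/N$, that is, $c(N,k)\ge\theta^{\overline N}\theta^{-k}/N$. Since $e^{g(N)}=\zeta^{-N}e^{\theta h(\zeta)}\ge\zeta^{-N}(\theta h(\zeta))^k/k!$, Lemma~\ref{lemma:estimates}(a) yields
\begin{equation}\label{equation:stirling}
c(N,k)\ge N^{-3}\,\frac{N!}{k!}\,\zeta^{-N}h(\zeta)^k.
\end{equation}

For a set $X\subseteq E$ of size~$m$, let $Q(m)$ be the probability that at most two cycles of a uniformly random bijection with $k$ cycles meet $X$ in an odd number of edges. By symmetry it depends only on~$m$. We sum $Q(|X_\phi|)$ over the small cuts and over the large cuts separately.

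\begin{lemma}\label{lemma:small}
The sum of $Q(|X_\phi|)$ over all non-constant $\phi$ with $|X_\phi|\le\delta N$ is at most $1/4$.
\end{lemma}
\begin{IEEEproof}
Conditioning the Ewens distribution on $\cyc(\rho)=k$ gives the uniform one, so $Q(m)$ is at most $N$ times the Ewens probability of the same event. Deleting the edges outside~$X$ from the cycles of an Ewens bijection leaves an Ewens bijection of~$X$, as is seen by enumerating $X$ first. We thus need the probability that an Ewens bijection of $m$ points has at most two cycles of odd length.

The even and odd parts of $h$ are $h_0(y)=-\frac12\ln(1-y^2)$ and $h_1(y)=h_0(y)+\ln(1+y)$. The sum of $\theta^{\cyc}$ over the bijections of $m$ points with exactly $i$ odd cycles is $m!$ times the coefficient of $y^m$ in $e^{\theta h_0(y)}(\theta h_1(y))^i/i!$. Evaluate at $y=\sqrt{m/(m+\theta)}$, where $y^{-m}e^{\theta h_0(y)}=e^{g(m)/2}$ and $\theta h_1(y)\le m/2+\theta\ln2\le N-1$. By Lemma~\ref{lemma:estimates}(a),
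\[
Q(m)\le N\cdot\frac{m!}{\theta^{\overline m}}\cdot e^{g(m)/2}N^2\le N^5e^{-g(m)/2}.
\]

Next we count cuts. For $a\in\Sigma$, the edges $va$ with $v\in V\setminus\{a^{\ell-1}\}$ form a spanning tree, since following them leads from any node to $a^{\ell-1}$. These $q$ trees are edge-disjoint. A cut of size~$m$ meets all of them, so $m\ge q$, and it meets one of them in at most $t=m/q$ edges. This intersection determines $\phi$ up to sign. Hence at most $2q\sum_{i\le t}\binom ni\le2q(en/t)^t$ vectors $\phi$ have a cut of size~$m$.

By Lemma~\ref{lemma:estimates}(b), their total contribution is at most $2qN^5(en/t)^{-16t}$. Since $(en/t)^t\ge en\ge\sqrt N$ for $1\le t\le n$, this is at most $2qN^{-3}$. Summing over $m$ gives at most $2q/N^2\le1/4$.
\end{IEEEproof}

\begin{lemma}\label{lemma:large}
The sum of $Q(|X_\phi|)$ over all $\phi$ with $|X_\phi|>\delta N$ is at most $1/4$.
\end{lemma}
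\begin{IEEEproof}
Let $m>\delta N$ and $\xi\triangleq1-2m/N$. Choose $X$ by including each edge independently with probability $m/N$. Then $|X|=m$ with probability at least $1/(N+1)$. Given the bijection, the parities of the intersections are independent, and a cycle of length~$r$ has an even intersection with probability $(1+\xi^r)/2$.

List the $k$ cycles in a random order. Their lengths equal a given sequence $(r_1,\ldots,r_k)$ with sum~$N$ with probability
\[
\frac{N!}{k!\,c(N,k)}\prod_{i=1}^k\frac1{r_i}\le N^3\prod_{i=1}^k\frac{\zeta^{r_i}}{r_i\,h(\zeta)},
\]
by~\eqref{equation:stirling}. We choose $k-2$ cycles that are to have even intersections, and sum over all sequences of positive integers. This gives
\[
Q(m)\le(N+1)N^3\binom k2\Big(\frac12+\frac{h(\xi\zeta)}{2h(\zeta)}\Big)^{k-2}\le N^62^{-k}\exp(\gamma N|\xi|).
\]
The last step uses $k/h(\zeta)\le2n/\lambda$ and $h(\xi\zeta)\le|\xi|/(2\delta)$, which holds because $\xi\le1-2\delta$.

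Now let $m=|X_\phi|$. For $w\in\Sigma^{\ell-2}$ put $A_w\triangleq\sum_a\phi(aw)$ and $B_w\triangleq\sum_b\phi(wb)$. Then $N\xi=\sum_wA_wB_w$, so $N|\xi|\le\frac12\sum_w(A_w^2+B_w^2)$. For a uniformly random $\phi\in\{\pm1\}^V$, the $A_w$ are independent, and each is distributed as a sum $A$ of $q$ independent signs. The same holds for the $B_w$. If $Z$ is an independent standard Gaussian, then since $\gamma q\le1/4$,
\[
\bE e^{\gamma A^2}=\bE e^{\sqrt{2\gamma}ZA}\le\bE e^{\gamma qZ^2}=(1-2\gamma q)^{-1/2}\le e^{2\gamma q}.
\]
By the Cauchy--Schwarz inequality, $\bE e^{\gamma N|\xi|}\le(\bE e^{\gamma A^2})^{n/q}\le e^{2\gamma n}$. The sum in the statement is therefore at most $N^62^{n-k}e^{2\gamma n}$, which is at most $1/N$ by the choice of~$s$.
\end{IEEEproof}

\subsection{The number of feasible permutations}
\begin{theorem}\label{theorem:lower}
There is an absolute constant $C$ such that for all $q\ge3$ and $\ell\ge2$,
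\[
\cF_{q,\ell}\ge M_{q,\ell}\cdot\exp\big(-C(q^{\ell-2}+\ln^2q)\big).
\]
\end{theorem}
\begin{IEEEproof}
Let $q>q_0$. By Lemmas~\ref{lemma:small} and~\ref{lemma:large}, at least half of the bijections with $k$ cycles are robust. We have $\zeta^{-N}h(\zeta)^k\ge\Lambda_q^n$ by~\eqref{equation:M} and~\eqref{equation:theta}. Also $k!\le n!(2n)^s$ and $s!/\binom Ns\ge(s^2/(e^2N))^s$. Hence Lemma~\ref{lemma:robust} and~\eqref{equation:stirling} give
\[
\frac{\cF_{q,\ell}}{M_{q,\ell}}\ge\frac1{2N^3}\Big(\frac{s^2}{2e^2nN}\Big)^s\ge N^{-4}q^{-6s},
\]
where the last step uses $s\ge n/q^2$. It remains to observe that $\ln N+s\ln q=O(q^{\ell-2}+\ell\ln^2q)$, and that $\ell\ln^2q=O(q^{\ell-2})$ for $\ell\ge3$.

For $q\le q_0$, we use $\cF_{q,\ell}\ge(N-n+1)!\ge N!/N^n$ from~\cite{BS}. It gives $\cF_{q,\ell}/M_{q,\ell}\ge(eq\Lambda_q)^{-n}$, which suffices when $q$ is bounded.
\end{IEEEproof}

The following is immediate from Theorems~\ref{theorem:upper} and~\ref{theorem:lower} and Stirling's formula.

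\begin{corollary}\label{corollary:rate}
For all $q\ge3$ and $\ell\ge2$,
\[
R_{q,\ell}=1-\frac1q+\frac1{q\ell}+O\Big(\frac{\ln\ln q}{q\ell\ln q}\Big),
\]
and in particular $\lim_{\ell\to\infty}R_{q,\ell}=1-1/q$. Further, as $q\to\infty$, uniformly in~$\ell$,
\[
\cF_{q,\ell}=\frac{N!}{n!}\big(\ln q+\ln\ln q+1+o(1)\big)^n.
\]
\end{corollary}

\section{String Length for Feasible Permutations}\label{section:length}
For a feasible permutation~$\pi$, let $\len(\pi)$ be the least length of a string whose profile vector satisfies it. The entries of that vector are distinct, so $\len(\pi)\ge\binom N2$. We first show that a constant multiple of this length already achieves the limiting rate of Corollary~\ref{corollary:rate}.

\begin{theorem}\label{theorem:short}
At least $N^{N-n}2^{-10N}$ feasible permutations have $\len(\pi)\le48N^2$. They form a code of rate at least $1-1/q-10/\log_2N$.
\end{theorem}
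\begin{IEEEproof}
Let $K\triangleq8N-1$. The map $\partial$ takes at most $(2qK+1)^{n-1}$ values on $\{0,\ldots,K\}^E$. Subtracting one vector of a largest fiber from all vectors of that fiber, we obtain a set $\mathcal Y$ of integer circulations in $[-K,K]^E$ with
\[
|\mathcal Y|\ge(8N)^N/(16qN)^{n-1}\ge N^{N-n}2^{-N}.
\]

Identify $\Sigma$ with $\mathbb Z_q$. For $e=awb$, let $\chi_e$ be the circulation of the square with $a'=a+1$ and $b'=b+1$. Every edge lies in four of these squares, twice with each sign. Since $q\ge3$, for any two edges some $\chi_e$ takes different values on them. Given $y\in\mathcal Y$, choose $t_e\in\{0,\ldots,K\}$ one at a time, so that $x=y+\sum_et_e\chi_e$ has distinct entries. To do so, assign each pair of edges to the last $\chi_e$ that takes different values on it. At most $4N$ pairs are assigned to~$\chi_e$, and each forbids at most one value of~$t_e$.

There are thus at least $(4N)^N$ choices for each~$y$, while each $x$ arises from at most $(8N)^N$ pairs $(y,t)$. This yields at least $2^{-N}|\mathcal Y|$ integer circulations in $[-3K,3K]^E$ with distinct entries. After adding $(3K+1)\one$, they become profile vectors with entries in $[1,48N]$. A permutation is satisfied by at most $\binom{48N}N\le2^{8N}$ of them, and the claim follows.
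\end{IEEEproof}

In contrast, no polynomial length suffices for all feasible permutations.

\begin{theorem}\label{theorem:long}
For $q,\ell\ge3$ and $m\triangleq\lfloor q^2/4\rfloor q^{\ell-3}$,
\[
(q-1)^{m-1}\le\max_{\pi\text{ feasible}}\len(\pi)\le N^2(2q)^{n-1}.
\]
Hence this maximum is $q^{\Theta(n)}$.
\end{theorem}
\begin{IEEEproof}
For the lower bound, fix $A\subset\Sigma$ of size $\lfloor q/2\rfloor$. Let $U=\{v_1,\ldots,v_m\}$ be the set of nodes whose first letter is in~$A$ and whose second letter is not. No edge has both ends in~$U$. Moreover, the subgraph on $V\setminus U$ is connected, since repeatedly moving to the predecessor that begins with a fixed $b\notin A$ avoids $U$ and reaches $b^{\ell-1}$.

At each $v_i$ select an incoming edge $f_i$ and an outgoing edge $f_i'$. Give $f_i$ the value $(q-1)q^i$ and the other incoming edges the value $-q^i$. Give $f_i'$ the value $-(q-1)q^i$ and the other outgoing edges the value~$q^i$. Flow is conserved at every node of~$U$, so by connectivity these values extend to a circulation. The squares show that $L$ is separating, so a small perturbation within~$L$ makes all entries distinct. Let $\pi$ be the resulting feasible permutation.

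Let $p$ be any profile vector that satisfies~$\pi$, and let $\Delta_i\triangleq p(f_i)-p(f_i')\ge1$. For $i\ge2$, the $q-1$ unselected outgoing edges of~$v_i$ rank above $f_{i-1}$, and the $q-1$ unselected incoming edges rank below $f'_{i-1}$. Conservation at $v_i$ therefore gives $\Delta_i\ge(q-1)\Delta_{i-1}$, and so $p(f_m)\ge(q-1)^{m-1}$.

For the upper bound, let $\pi=(e_1,\ldots,e_N)$ be feasible, and consider the pointed cone $\{x\in L\mid0=x(e_1)\le\cdots\le x(e_N)\}$. It contains a strictly increasing vector, so for each $j<N$ it has an extreme ray on which $x(e_j)<x(e_{j+1})$. The values of an extreme ray on its nonzero level sets~$D$ span the kernel of the integer matrix with columns $\partial\one_D$. This matrix has rank at most $n-1$, and each of its rows has $\ell_1$-norm at most $2q$. By Cramer's rule, the ray has an integer generator with entries at most $(2q)^{n-1}$. The sum of $\one$ and $N-1$ such generators is a profile vector that satisfies~$\pi$, with entries at most $N(2q)^{n-1}$.
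\end{IEEEproof}

\section{Discussion}\label{section:discussion}
The results above determine the limiting rate of rank-modulation codes for shotgun sequencing, the order of the length needed to attain it, and $\ln\cF_{q,\ell}$ up to an additive $O(q^{\ell-2}+\ln^2q)$. They fall short of an asymptotic formula for $\cF_{q,\ell}$ itself.

For a fixed~$q$, Theorem~\ref{theorem:upper} shows that $\limsup_{\ell\to\infty}(\cF_{q,\ell}\,n!/N!)^{1/n}$ is strictly smaller than $\Lambda_q$, so the bound for general position is exponentially far from tight. We have not determined this value, nor shown that the limit exists. The constants in Theorem~\ref{theorem:lower} were not optimized, and for small alphabets such as $q=4$ the theorem relies on~\cite{BS} and does not improve it. For $\ell=2$ the gap in~\eqref{equation:main} is only $\exp(O(\ln^2q))$, and it is natural to ask whether $\cF_{q,2}\sim2c(q^2,q+1)$, as in general position. Finally, Theorem~\ref{theorem:short} is a counting result, and an efficient encoder with the same rate and length would be of interest.

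\appendices
\section{Omitted Proofs}
\begin{IEEEproof}[Proof of Lemma~\ref{lemma:estimates}]
(a) Comparing a sum with an integral gives
\[
\theta^{\overline m}=\frac\theta{\theta+m}\prod_{j=1}^m(\theta+j)\ge\frac\theta{\theta+m}\cdot\frac{(\theta+m)^{\theta+m}}{\theta^\theta e^m}.
\]
Since $m!\le e\sqrt m(m/e)^m$ and $\theta\ge1$, it follows that $\theta^{\overline m}/m!\ge e^{g(m)}/(e(N+1)\sqrt N)\ge N^{-2}e^{g(m)}$.

(b) Let $x\triangleq n/t\ge1/\delta$ and $\kappa\triangleq\theta/n$, so that $1/(2\lambda)\le\kappa\le1$ by~\eqref{equation:theta}. Then
\[
\frac{g(m)}t=q\ln\Big(1+\frac{\kappa x}q\Big)+\kappa x\ln\Big(1+\frac q{\kappa x}\Big),
\]
where both terms are positive and increase with~$x$. We must show that this is at least $34\ln(ex)$.
\begin{itemize}
\item If $x\le\sqrt q$, the second term is at least $\frac x{2\lambda}\ln\sqrt q=x/4$, which exceeds $34\ln(ex)$ since $x\ge2000$.
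\item If $\sqrt q\le x\le q^4$, then by monotonicity the second term is at least $\sqrt q/4$, which exceeds $34(1+4\lambda)$ for large~$q$.
\item If $x\ge q^4$, then $\kappa x/q\ge\sqrt x$, so the first term is at least $\frac q2\ln x$, which suffices for large~$q$.
\end{itemize}
\end{IEEEproof}

\end{document}
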